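# The Beale–Kato–Majda theorem for the 3D Cahn–Hilliard–Navier–Stokes equations, uniformly down to zero mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbon, Gupta, Pal and Pandit showed that, for positive viscosity $\nu$ and mobility $\gamma$, solutions of the 3D Cahn–Hilliard–Navier–Stokes (CHNS) equations remain regular while an $L^\infty$-version of the energy is integrable in time. We prove that the vorticity alone controls regularity for all $\nu,\gamma\ge0$ that are not both zero, with bounds that do not deteriorate as $\gamma\to0$. This includes $\gamma=0$, where the phase field is transported without smoothing. The main estimate bounds every Sobolev norm by a single exponential of $\int_0^t\|\nabla u\|_\infty\,d\tau$. It rests on a new functional built from derivatives along the level sets of the phase field. The $L^\infty$-energy criterion follows as a corollary, as does the Beale–Kato–Majda criterion for 2D viscous, non-resistive magnetohydrodynamics.

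## 1. Introduction

### 1.1 The 3D Cahn–Hilliard–Navier–Stokes equations and their limits

A binary fluid can create fine scales in two ways: by stretching vorticity, as a single fluid does, and by packing together the level sets of its composition. In the phase-field description, the composition $\phi$ and the divergence-free velocity $u$ satisfy

$$(\partial_t+u\cdot\nabla)\phi=\gamma\Delta\mu,\qquad \mu=\Lambda\left[-\Delta\phi+\xi^{-2}(\phi^3-\phi)\right],\tag{1}$$

$$(\partial_t+u\cdot\nabla)u=\nu\Delta u-\phi\nabla\mu-\nabla p+f.\tag{2}$$

Here $\Lambda>0$ is the mixing-energy density, $\xi>0$ the interface thickness, and the domain is the periodic box $\mathcal V=[0,L]^3$. For constant $\phi$ these are the Navier–Stokes equations, or the Euler equations if $\nu=0$.

We take $u_0,\phi_0\in C^\infty(\mathcal V)$ and $f\in C^\infty(\mathcal V\times[0,\infty))$. There is then a unique smooth solution on a maximal interval $[0,T^*)$; see Appendix A. We write $\omega=\operatorname{curl}u$, and $\|\cdot\|_p$ for the $L^p(\mathcal V)$-norm.

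The mobility is the only source of diffusion in (1), and it is taken small when immiscible fluids are modelled. At $\gamma=0$ one obtains the "complex fluid" model. For this model, Abels and Terasawa [2] proved local well-posedness, and Lin and Zhang [18] proved global existence near a layered equilibrium; see also the discussion in [11].

### 1.2 Statement of a BKM theorem that is uniform in the mobility

The prototype for the results below is the following.

**Theorem 1** (Beale, Kato and Majda [4]). *If a solution of the 3D Euler equations with data in $H^N$, $N\ge3$, first leaves $H^N$ at a finite time $T^*$, then $\int_0^{T^*}\|\omega\|_\infty\,d\tau=\infty$.*

For (1)–(2) with $\nu,\gamma>0$, Gibbon, Gupta, Pal and Pandit [10], extending [9], proved the same statement with $\|\omega\|_\infty$ replaced by

$$E_\infty=\tfrac12\Lambda\|\nabla\phi\|_\infty^2+\frac{\Lambda}{4\xi^2}\left(\|\phi\|_\infty^2-1\right)^2+\tfrac12\|u\|_\infty^2 .\tag{3}$$

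At a *fixed positive* mobility, criteria that omit $\phi$ are known. Zhou and Fan [22] obtained a vorticity criterion for the inviscid Cahn–Hilliard–Boussinesq system. Criteria in the fluid variables alone are proved for inhomogeneous mixtures in [19] and for compressible ones in [17]. These results use the fourth-order smoothing in (1), which is lost as $\gamma\to0$.

Without diffusion, the closest results concern viscous, non-resistive magnetohydrodynamics (MHD). Fan and Ozawa [8] assume that $\|\nabla u\|_\infty$ is integrable in time, while Lei, Masmoudi and Zhou [16] assume control of the stress.

There is a specific obstacle to passing from $\nabla u$ to $\omega$. Put $A(t)=\int_0^t\|\nabla u\|_\infty\,d\tau$. At $\gamma=0$, the usual Sobolev estimates have a growth rate containing $\|\nabla\phi\|_\infty^2\lesssim e^{2A}$, so they are doubly exponential in $A$. The logarithmic inequality of [4] then gives only $\dot A\lesssim 1+\|\omega\|_\infty e^{2A}$, which permits blow-up.

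Our main theorem removes one exponential. It is stated in units where $L=2\pi$ and $\Lambda=1$ (see §3.1).

**Theorem 2.** *Let $N\ge3$ be an integer, $T>0$ and $0<\delta\le1$. There are a constant $c_N$, depending only on $N$, and a constant $C$, depending only on $N,T,\delta,\xi,u_0,\phi_0,f$, with the following property. For all $\nu,\gamma\ge0$ with $\delta\le\nu+\gamma\le\delta^{-1}$, and all $t<\min(T,T^*)$,*

$$\|u(t)\|_{H^N}+\|\phi(t)\|_{H^{N+1}}\le C\exp\left(c_N\int_0^t\|\nabla u\|_\infty\,d\tau\right).\tag{4}$$

To state its consequences, let $\Delta_j$, $j\ge-1$, be the Littlewood–Paley projections, and put

$$u_{\le J}=\sum_{j\le J}\Delta_ju,\qquad \Omega(t)=\sup_{j\ge0}\|\Delta_j\omega(t)\|_\infty .$$

Up to an absolute constant, $\Omega$ is bounded by $\|\omega\|_{BMO}$, and hence by $\|\omega\|_\infty$.

**Theorem 3.** *Let $\nu,\gamma\ge0$ and $\nu+\gamma>0$.*

*(i) In the setting of Theorem 2, with $C$ as there and $c$ an absolute constant,*

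$$\|u(t)\|_{H^N}+\|\phi(t)\|_{H^{N+1}}\le\exp\left[C\exp\left(c\int_0^t\Omega\,d\tau\right)\right].\tag{5}$$

*In particular, if $T^*<\infty$ then $\int_0^{T^*}\|\omega\|_\infty\,d\tau=\infty$.*

*(ii) There is an absolute constant $c_*>0$ such that, if $T^*<\infty$, then*

$$\int_0^{T^*}\|\nabla u_{\le J}\|_\infty\,d\tau\ge c_*J-C\qquad\text{for every integer }J\ge0 .\tag{6}$$

*(iii) If $\nu>0$ and $T^*<\infty$, then $\int_0^{T^*}E_\infty\,d\tau=\infty$. If also $\gamma>0$, then $\int_0^{T^*}\|u\|_\infty^2\,d\tau=\infty$.*

Part (iii) recovers the criterion of [10] and extends it to $\gamma=0$. For a single fluid, the criterion in terms of $\Omega$ is due to Kozono, Ogawa and Taniuchi [14]. Frequency-localized criteria related to (6) are due to Planchon [20] and to Cheskidov and Dai [7].

What is new here, to our knowledge, is the case $\gamma=0$ and the uniformity of (4) and (5) as $\gamma\to0$. Theorem 3 is deduced from Theorem 2 in §2. Theorem 2 is proved in §3, with two calculations deferred to the appendices.

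Throughout, $c$ denotes absolute constants, $c_N$ constants depending only on $N$, and $C$ constants with the dependence allowed in Theorem 2.

## 2. Regularity criteria: from $\int_0^t\|\nabla u\|_\infty\,d\tau$ to $\int_0^t\|\omega\|_\infty\,d\tau$

### 2.1 The vorticity criterion

We use the energy bound $\|u\|_2\le C$ and the following standard estimates for $j\ge0$ [3, Chapter 2]:

$$\|\nabla\Delta_ju\|_\infty\le c\min\left\{\|\Delta_j\omega\|_\infty,\ 2^{-j/2}\|u\|_{H^3}\right\},\qquad \|e^{\tau\Delta}\Delta_jF\|_\infty\le c\,e^{-4^j\tau/c}\|\Delta_jF\|_\infty .$$

By (4) with $N=3$, for every $J\ge0$,

$$\dot A\le\|\nabla u_{\le J}\|_\infty+C\,2^{-J/2}e^{c_3A}.\tag{7}$$

The first term is at most $C+c(J+1)\Omega$. Choosing $J=\lceil 2c_3A(t)/\ln2\rceil$ at each time gives $\dot A\le C+c(1+A)\Omega$. Hence $1+A\le C\exp(c\int_0^t\Omega\,d\tau)$, and (4) yields (5). A solution bounded in $H^3\times H^4$ can be continued, so (i) is proved.

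### 2.2 The strain in the low modes and the $E_\infty$ criterion

Let $T^*<\infty$ and take $T=T^*$. By (4), $A(t)\to\infty$ as $t\uparrow T^*$. So for each $J$ there is $t_J<T^*$ with $e^{c_3A(t_J)}=2^{J/2}$. Integrating (7) over $[0,t_J]$ gives (6) with $c_*=\ln2/(2c_3)$.

For (iii), suppose that $h=\|u\|_\infty^2+\|\nabla\phi\|_\infty^2$ is integrable on $[0,T^*)$. Up to a gradient, the nonlinear terms in (2) are $\operatorname{div}(u\otimes u+\nabla\phi\otimes\nabla\phi)$. Duhamel's formula from a time $t_0<T^*$, together with smoothness on $[0,t_0]$, gives

$$\int_0^{T^*}\|\nabla\Delta_ju\|_\infty\,d\tau\le\frac c\nu\int_{t_0}^{T^*}h\,d\tau+C'2^{-j},\qquad j\ge0,$$

where $C'$ is independent of $j$. Choose $t_0$ so that the first term is below $c_*/2$. Summing over $j\le J$ then contradicts (6).

Thus $h$ is not integrable, and neither is $E_\infty\ge h/2$. If $\gamma>0$, then $\|\nabla\phi\|_\infty$ is bounded by Lemma 1(ii) below, so $\|u\|_\infty^2$ is not integrable. This completes the deduction of Theorem 3. ∎

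### 2.3 Vanishing mobility and non-resistive MHD

Fix $\nu>0$, the data and the force. Suppose that, along a sequence $\gamma_k\to0$, the solutions exist on $[0,T]$ and $\sup_k\int_0^T\|\omega_k\|_\infty\,d\tau<\infty$. Then (5) bounds all their Sobolev norms, and the equations bound their time derivatives. By the Arzelà–Ascoli theorem and uniqueness, the zero-mobility solution is smooth on $[0,T]$, and the sequence converges to it in $C([0,T];H^N)$ for every $N$.

Next take $\gamma=0$, with $u_3=f_3=0$ and all fields independent of $x_3$. Put $B=(-\partial_2\phi,\partial_1\phi)$. Since $B\cdot\nabla B=\frac12\nabla|B|^2-\Delta\phi\,\nabla\phi$, equations (1)–(2) become the 2D viscous, non-resistive MHD equations. Hence *a smooth periodic solution of these equations, with mean-zero magnetic field, persists as long as $\int_0^t\|\omega\|_\infty\,d\tau$ is finite.* No assumption on the field or the current is needed.

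## 3. The 3D CHNS equations

### 3.1 Dimensionless form and tangential derivatives

With $\ell=L/2\pi$, rescale by $x'=x/\ell$, $t'=\sqrt\Lambda\,t/\ell^2$ and $u'=\ell u/\sqrt\Lambda$. This sets $L=2\pi$ and $\Lambda=1$, replaces $(\nu,\gamma,\xi)$ by $(\nu/\sqrt\Lambda,\ \gamma\sqrt\Lambda/\ell^2,\ \xi/\ell)$, and leaves $A$ unchanged.

Write $D_t=\partial_t+u\cdot\nabla$ and

$$b=\nabla\phi,\quad K=\nabla^2\phi,\quad q=\Delta\phi,\quad W=\xi^{-2}(\phi^3-\phi),\quad a=\|\nabla u\|_\infty,\quad M=\|b\|_\infty .$$

Repeated indices are summed, and integrals without limits are over $\mathcal V$. After gradients are absorbed into the pressure, the equations read

$$D_t\phi=\sigma:=\gamma\Delta(W-q),\qquad D_tu=\nu\Delta u-qb-\nabla p+f.\tag{8}$$

The vector fields

$$Z=b\times\nabla,\qquad\text{that is,}\qquad Z_i=\epsilon_{ijk}b_j\partial_k,$$

are tangent to the level sets of $\phi$. They are divergence-free, so each $Z_i$ is skew-adjoint. Since $\operatorname{curl}(-qb)=Zq$ and $Z\cdot\omega=b\cdot\operatorname{curl}\omega=-b\cdot\Delta u$, (8) gives

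$$\begin{aligned}D_t\omega&=Zq+\nu\Delta\omega+\omega\cdot\nabla u+\operatorname{curl}f,\\ D_tq&=Z\cdot\omega-2K_{jk}\partial_ju_k+\Delta\sigma .\end{aligned}\tag{9}$$

### 3.2 Estimates from the energy

The two lemmas of this subsection use standard methods; for the smoothing of $\phi$ at fixed mobility, compare Abels [1]. Both hold in the setting of Theorem 2.

**Lemma 1.**

*(i) $\|u\|_2+\|\phi\|_{H^1}+\gamma\int_0^t\|\phi\|_\infty^4\,d\tau\le C$.*

*(ii) If $\gamma>0$, then $\|\phi\|_{H^3}+\int_0^t\|K\|_\infty\,d\tau\le C\gamma^{-c}$.*

*Proof.* The energy $E=\int\left[\frac12|u|^2+\frac12|b|^2+\frac1{4\xi^2}(\phi^2-1)^2\right]$ satisfies

$$\dot E=-\nu\|\nabla u\|_2^2-\gamma\|\nabla\mu\|_2^2+\int u\cdot f,$$

which bounds the first two terms in (i). Testing the $\phi$-equation with $\phi$ gives

$$\tfrac12\tfrac d{dt}\|\phi\|_2^2+\gamma\|q\|_2^2\le\gamma\xi^{-2}\|b\|_2^2 .$$

Agmon's inequality $\|F\|_\infty^2\le c\|F\|_{H^1}\|F\|_{H^2}$ now completes (i).

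For (ii), let $y=1+\|\Delta^2\phi\|_2$. Interpolation with the $H^1$-bound gives

$$\|\phi\|_\infty\le Cy^{1/6},\qquad \|\phi\|_{H^2}\le Cy^{1/3},\qquad M\le Cy^{1/2}.$$

Also $\|\Delta W\|_2\le C(1+\|\phi\|_\infty^2)\|\phi\|_{H^2}$. Testing with $\Delta^2\phi$ and using $\gamma\le\delta^{-1}$, we find

$$\tfrac12\tfrac d{dt}\|q\|_2^2+\gamma\|\Delta^2\phi\|_2^2\le Cy^{3/2}+C\gamma y^{5/3}\le\tfrac12\gamma\|\Delta^2\phi\|_2^2+C\gamma^{-3}.$$

Thus $\|\phi\|_{H^2}^2+\gamma\int_0^t\|\phi\|_{H^4}^2\,d\tau\le C\gamma^{-3}$, which bounds $\int_0^t\|K\|_\infty\,d\tau$.

Finally, let $S=1+\sup_{\tau\le t}\|\phi\|_{H^3}$. By the $H^2$-bound and Agmon's inequality, the right side of

$$(\partial_t+\gamma\Delta^2)\phi=-u\cdot b+\gamma\Delta W$$

has $L^2$-norm at most $C\gamma^{-c}S^{1/2}$. Since $\|\nabla^3e^{-\gamma\tau\Delta^2}\|_{L^2\to L^2}\le c(\gamma\tau)^{-3/4}$, Duhamel's formula gives $S\le C\gamma^{-c}S^{1/2}$. ∎

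**Lemma 2.** *Let $X_N=1+\|u\|_{H^N}^2+\|b\|_{H^N}^2$.*

*(i) $X_N(t)\le C\exp\left(c_N\int_0^t(a+\|K\|_\infty)\,d\tau\right)$.*

*(ii) If $\nu\ge\delta/2$, then $X_N(t)\le Ce^{c_NA(t)}\left(1+\sup_{\tau\le t}\|K\|_4\right)^{8(N+1)}$.*

The proof is in Appendix A. For small mobility, part (ii) reduces Theorem 2 to a bound on $\|K\|_4$.

### 3.3 A functional adapted to the level sets

Put $g=Zq$, and suppose for the moment that $\gamma=0$. The second equation in (9) and one integration by parts give

$$\tfrac d{dt}\|q\|_4^4\le ca\left(\|q\|_4^4+\|g\|_2^2\right).$$

The growth rate here is $a$, with no power of $M$. The evolution of $\|g\|_2^2$, however, contains a term caused by tangential variation of the normal strain, which has no such direct bound. We cancel it by correcting $g$. Define

$$\langle b\rangle=(1+|b|^2)^{1/2},\qquad n=b/\langle b\rangle,\qquad z=n\times Kn,$$

$$\mathcal G(\phi)=\int\left[\tfrac12|g-2qz|^2+q^4\right].\tag{10}$$

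The correction is suggested by the identity $g-2qz=\langle b\rangle^2Z(q/\langle b\rangle^2)$, because $q/|b|^2$ is unchanged when flat layers are uniformly compressed. Since $|z|\le|K|$ and $\|K\|_4\le c\|q\|_4$,

$$\|g\|_2^2+\|K\|_4^4\le c\,\mathcal G.\tag{11}$$

Let $\mathcal G'(\phi)[\psi]$ be the derivative of $\mathcal G$ in the direction $\psi$. The following inequality is the central step. It holds at a fixed time and does not use the momentum equation.

**Proposition 1.** *Let $\nu>0$. Let $\phi$ be any smooth function and $u$ any smooth divergence-free field, and put $\rho=g+\nu\Delta\omega$. Then*

$$\mathcal G'(\phi)[-u\cdot\nabla\phi]\le c\,(a+\nu^{-1})\left(\mathcal G+\|\rho\|_2^2\right)+c\,\nu^{-1}M^2\|\rho\|_2^2 .\tag{12}$$

The proof is in Appendix B. For a solution of (8), $\rho=\operatorname{curl}(D_tu-f)$. Thus $M$ multiplies only the inertial and external forces, and we shall see that these are of lower order.

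The argument draws on several general ideas. Regularity along tangential vector fields goes back to Chemin's work on vortex patches [6]. Correcting an energy to cancel a bad term is the modified-energy form [13] of Shatah's normal form method [21]. Estimating the acceleration separately, so that the momentum equation can be read as an elliptic one, follows Hoff [12].

### 3.4 Proof of Theorem 2 for the full set of parameters

If $\gamma\ge\delta/2$, then (4) follows from Lemma 1(ii) and Lemma 2(i). We may therefore assume that $\nu\ge\delta/2$.

Call a function of $t$ *tame* if it is bounded by $Ce^{cA(t)}$. Since $A$ is nondecreasing and $t\le T$, sums, products, time integrals and running suprema of tame functions are tame. By Lemma 2(ii), it suffices to prove that $\|K\|_4$ is tame.

We measure the effect of the mobility by

$$\eta(t)=\|\sigma\|_{C^3}\left(1+\|\phi\|_{C^3}\right)^4 .$$

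Steps 1 and 2 take place on any interval $[0,t_1]$ on which $\eta\le1$.

**Step 1: the remainder $\rho$.** From $D_tb_i=-b_j\partial_iu_j+\partial_i\sigma$, we see that $M$ is tame. Test the equations (9) with $\omega$ and $q$ respectively, and add. The two $Z$-terms cancel, and $\|K\|_2=\|q\|_2$, so

$$\tfrac12\tfrac d{dt}\left(\|\omega\|_2^2+\|q\|_2^2\right)+\nu\|\nabla\omega\|_2^2\le(ca+1)\left(\|\omega\|_2^2+\|q\|_2^2\right)+C.$$

Hence $\|u\|_{H^1}$, $\|K\|_2$ and $\int_0^t\|u\|_{H^2}^2\,d\tau$ are tame. So is $\int_0^t\|\partial_tb\|_2^2\,d\tau$, because

$$\|\partial_tb\|_2\le c\|u\|_{H^2}\|K\|_2+M\|\nabla u\|_2+C .$$

Put $w=\partial_tu$, so that $\|w(0)\|_2\le C$. Write $qb=\operatorname{div}(b\otimes b)-\frac12\nabla|b|^2$, differentiate the momentum equation in time, and test with $w$:

$$\tfrac12\tfrac d{dt}\|w\|_2^2+\nu\|\nabla w\|_2^2\le a\|w\|_2^2+2M\|\partial_tb\|_2\|\nabla w\|_2+C\|w\|_2 .$$

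Thus $\|w\|_2$ and $\int_0^t\|\nabla w\|_2^2\,d\tau$ are tame. Projecting the momentum equation onto divergence-free fields gives

$$\nu\|\Delta u\|_2\le\|w\|_2+c\|u\|_{H^1}^{3/2}\|u\|_{H^2}^{1/2}+M\|q\|_2+C,$$

so $\|u\|_{H^2}$ is tame. Finally, $\|\rho\|_2\le c\|\nabla w\|_2+c\|u\|_{H^2}^2+C$. Therefore $\int_0^t\|\rho\|_2^2\,d\tau$ is tame.

**Step 2: the functional $\mathcal G$.** Let $\mathcal G^*(t)=1+\sup_{\tau\le t}\mathcal G$. By Step 1,

$$\|u\cdot\nabla u+qb-f\|_4\le c\|u\|_{H^2}^2+M\|q\|_4+C\le Ce^{cA}(\mathcal G^*)^{1/4}.$$

The Leray projector is bounded on $L^4$, and $\|\nabla e^{\nu\tau\Delta}\|_{L^4\to L^\infty}\le C\tau^{-7/8}$. Duhamel's formula therefore gives

$$a\le Ce^{cA}(\mathcal G^*)^{1/4}.\tag{13}$$

The integrand in (10) is quartic in $(b,K,\nabla K)$, with coefficients polynomial in $n$. Moreover, $n$ is a bounded function of $b$ with bounded derivative. Hence $|\mathcal G'(\phi)[\sigma]|\le c\eta\le c$. Since $\partial_t\phi=-u\cdot\nabla\phi+\sigma$, Proposition 1 yields

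$$\dot{\mathcal G}\le(ca+C)\,\mathcal G+C\left(1+a+M^2\right)\|\rho\|_2^2+c .$$

Apply Gronwall's inequality, using (13) only in the coefficient of $\|\rho\|_2^2$. With Step 1, this gives

$$\mathcal G^*\le Ce^{cA}(\mathcal G^*)^{1/4}.$$

So $\mathcal G$ is tame on $[0,t_1]$, and by (11) so is $\|K\|_4$. The constants do not depend on $t_1$.

**Step 3: times at which the mobility matters.** If $\eta<1$ throughout, as happens when $\gamma=0$, the proof is complete. Otherwise, let $t_1\ge0$ be the first time at which $\eta\ge1$. Then

$$\|\phi(t_1)\|_{H^9}\le Ce^{cA(t_1)}.$$

This is immediate if $t_1=0$. If $t_1>0$, it follows from Step 2 and Lemma 2(ii) with $N=8$.

Now $\|\sigma\|_{C^3}\le C\gamma(1+\|\phi\|_{C^7})^3$ and $H^9\subset C^7$. Consequently

$$1\le\eta(t_1)\le C\gamma\left(1+\|\phi(t_1)\|_{H^9}\right)^7\le C\gamma\,e^{cA(t_1)}.$$

Thus $\gamma^{-1}$ is itself tame for $t\ge t_1$. For these times, Lemma 1(ii) shows that $\|K\|_4\le c\|\phi\|_{H^3}\le C\gamma^{-c}$ is tame as well. ∎

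## 4. Conclusion

The vorticity controls the CHNS equations whenever either viscosity or mobility is present. The resulting bound (5) has the same double-exponential form as the classical bound for the Euler equations. In particular, at positive viscosity no derivative of the phase field can blow up while $\int_0^t\|\omega\|_\infty\,d\tau$ is finite, even at zero mobility.

Two limits are not covered. The proof uses viscosity through the relation $g=\rho-\nu\Delta\omega$, so it says nothing about $\nu=\gamma=0$. The constant $C$ also depends on $\xi$ and on the data, so (4) is not a sharp-interface estimate. It would be interesting to know whether a similar functional exists for 3D non-resistive MHD, where the magnetic field is no longer determined by a single transported scalar. For that system the corresponding criterion with resistivity and without viscosity is known [15].

## Appendix A. The Sobolev estimates: proof of Lemma 2

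By (8),

$$D_tu=\nu\Delta u-b\operatorname{div}b-\nabla p+f,\qquad D_tb_i=-b_j\partial_iu_j-\gamma\Delta^2b_i+\gamma\Delta\partial_iW .$$

Apply $\partial^\alpha$ with $|\alpha|\le N$, test with $\partial^\alpha u$ and $\partial^\alpha b$, and add. The highest-order coupling terms combine:

$$-\int\partial^\alpha u_j\,b_j\,\partial_i\partial^\alpha b_i-\int\partial^\alpha b_i\,b_j\,\partial_i\partial^\alpha u_j=\int K_{ij}\,\partial^\alpha u_j\,\partial^\alpha b_i .$$

With $G=\nabla u$ and $k+l=|\alpha|-1$, the other cubic terms have the schematic forms

$$\int\partial^\alpha u\,\nabla^kG\,\nabla^lG,\qquad\int\partial^\alpha u\,\nabla^kK\,\nabla^lK,\qquad\int\partial^\alpha b\,\nabla^kG\,\nabla^lK .$$

The Gagliardo–Nirenberg inequalities give

$$\begin{aligned}\|\nabla^kF\,\nabla^lF'\|_2&\le c_N\left(\|F\|_\infty\|F'\|_{H^{N-1}}+\|F'\|_\infty\|F\|_{H^{N-1}}\right),\\ \|\nabla^kK\,\nabla^lK\|_{4/3}&\le c_N\|K\|_4\|K\|_{H^{N-1}},\\ \|\nabla^kG\,\nabla^lK\|_2&\le c_N\left(a\|K\|_{H^{N-1}}+\|K\|_4\|G\|_{W^{N-1,4}}\right).\end{aligned}$$

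After integration by parts, the terms containing $\gamma$ sum to at most

$$\gamma\|\nabla W\|_{H^N}^2\le C\gamma\left(1+\|\phi\|_\infty^4\right)X_N .$$

Altogether,

$$\begin{aligned}\tfrac12\dot X_N+\nu\|\nabla u\|_{H^N}^2\le{}&\left(c_Na+C+C\gamma\|\phi\|_\infty^4\right)X_N\\&+c_N\min\left\{\|K\|_\infty X_N,\ \|K\|_4\|u\|_{W^{N,4}}X_N^{1/2}\right\}.\end{aligned}\tag{A1}$$

The first entry of the minimum, with Lemma 1(i), proves (i).

For (ii), put $\theta=1-\frac1{4(N+1)}$. The energy bound gives

$$\|u\|_{W^{N,4}}\le c_N\|u\|_{H^{N+3/4}}\le C\|u\|_{H^{N+1}}^\theta .$$

By Young's inequality with exponents $2/\theta$, $2$ and $2/(1-\theta)$, the last term of (A1) is at most

$$\nu\|\nabla u\|_{H^N}^2+CX_N+C\|K\|_4^{8(N+1)}.$$

Gronwall's inequality and Lemma 1(i) now give (ii). ∎

The same calculation supplies the standard local theory. Inequality (A1) holds for Fourier–Galerkin approximations, and the mean of $\phi$ is conserved. Thus $\dot X_3\le CX_3^3$, and the inequality for $X_N$ is linear once $X_3$ is bounded. This gives a smooth solution that continues as long as $X_3$ is bounded. Uniqueness follows from the $L^2$-estimate for differences of $(u,b)$, in which the same highest-order cancellation occurs.

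## Appendix B. Proof of Proposition 1

Replacing $u$ by $\nu u$ reduces (12) to the case $\nu=1$. Then

$$g=\rho-\Delta\omega,\qquad b\cdot g=0 .\tag{B1}$$

Hold $u$ fixed and evolve $\phi$ by $D_t\phi=0$. We must estimate $\dot{\mathcal G}$ at the initial instant, and every formula below is evaluated there. Set

$$s=Z\cdot\omega,\qquad\Gamma=|ZK|+|K|^2,$$

$$Y=\|g\|_2+\|q\|_4^2+\|\rho\|_2,\qquad\Theta^2=(1+a)Y^2+M^2\|\rho\|_2^2 .$$

By (11), it suffices to show that $\dot{\mathcal G}\le c\Theta^2$. We write $\simeq$ for equality up to an error of at most $c\Theta(\Theta+\|\nabla s\|_2)$, and we shall prove that

$$\dot{\mathcal G}\simeq-\|\nabla s\|_2^2 .\tag{B2}$$

Young's inequality then finishes the proof.

Let $\Pi_k$ denote any polynomial in $(n,K)$, with absolute coefficients, that is homogeneous of degree $k$ in $K$. Products such as $\Pi_0\mathcal R\Pi_2$ below stand for finite sums of terms of that form. Since $\partial_jn=\langle b\rangle^{-1}(I-n\otimes n)\partial_jb$, we have

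$$\langle b\rangle|\nabla n|\le c|K|,\qquad Zn=\Pi_1,\qquad|Z\Pi_k|\le c|K|^{k-1}\Gamma\quad(k\ge1).\tag{B3}$$

Direct calculation also gives, for any divergence-free field $v$,

$$(Z\times v)_i=b\cdot\partial_iv,\qquad[Z_i,Z_j]=-\epsilon_{ijl}K_{lm}Z_m .\tag{B4}$$

Differentiating $D_t\phi=0$ yields $|D_tn|\le ca$ and

$$\begin{aligned}D_tK_{ij}&=-b_k\partial_i\partial_ju_k+O(a|K|),\\ D_tq&=s-2K_{jk}\partial_ju_k,\\ D_tg&=g\cdot\nabla u+Z(D_tq).\end{aligned}\tag{B5}$$

The last identity is the transport law for $g=\nabla\phi\times\nabla q$ in an incompressible flow.

**Step 1: a commutator identity.** Let $\mathcal R_{kl}=\partial_k\partial_l\Delta^{-1}$, and let $\mathcal R$ denote any of these operators. They are bounded on $L^p$ for $1<p<\infty$. We need an elementary case of Calderón's commutator estimate [5].

For scalar functions $\beta$ and $F$, put $\psi=\Delta^{-1}F$, with the mean of $F$ removed, and denote derivatives of $\beta$ and $\psi$ by subscripts. Then

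$$\Delta(\beta\psi_{lm})=\partial_j(\beta_j\psi_{lm}-\beta_l\psi_{jm})+\partial_l(\beta_j\psi_{jm}+\beta\,\partial_mF).$$

Applying $\partial_k\Delta^{-1}$ gives

$$\begin{aligned}\beta\,\partial_m\mathcal R_{kl}F-\mathcal R_{kl}(\beta\,\partial_mF)={}&\mathcal R_{kj}(\beta_j\psi_{lm}-\beta_l\psi_{jm})\\&+\mathcal R_{kl}(\beta_j\psi_{jm})-\beta_k\psi_{lm}.\end{aligned}\tag{B6}$$

For $(r,p)=(2,4)$ or $(4/3,2)$, the right side has $L^r$-norm at most $c\|\nabla\beta\|_4\|F\|_p$. Taking for $\beta$ the components of $b$, we obtain

$$\|Z\mathcal RF\|_r\le c\left(\|ZF\|_r+\|K\|_4\|F\|_p\right).\tag{B7}$$

Apply (B7) to $K_{kl}=\mathcal R_{kl}q$. Also note that $\|\nabla^3u\|_2=\|\Delta\omega\|_2\le Y$ by (B1), and that $\|\nabla^2u\|_4^2\le ca\|\nabla^3u\|_2$ by integration by parts. These facts give

$$\|\Gamma\|_2\le cY,\qquad\|\nabla^2u\|_4^2\le caY,\qquad\|K\|_4\|\nabla^2u\|_4\le c\Theta.\tag{B8}$$

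**Step 2: $\nabla s$ controls the tangential derivatives of $\nabla^2u$.** We claim that

$$\|Z\nabla^2u\|_2+\|\nabla(Z\nabla u)\|_2\le c\left(\|\nabla s\|_2+\Theta\right).\tag{B9}$$

Let $v=\partial_k\omega$. Pointwise, $|Zv|^2=|Z\times v|^2+Z_iv_j\,Z_jv_i$. Two integrations by parts give

$$\|Zv\|_2^2=\|Z\times v\|_2^2+\|Z\cdot v\|_2^2-\int v_j\,[Z_i,Z_j]v_i .$$

By (B4) and (B8), the last term is at most $c\Theta\|Zv\|_2$ in absolute value. For the second term, $Z\cdot v=\partial_ks+O(|K||\nabla\omega|)$, so $\|Z\cdot v\|_2\le\|\nabla s\|_2+c\Theta$. For the first term, (B4) gives

$$(Z\times v)_l=b_j\partial_k\partial_l\omega_j=b_j\,\partial_m\mathcal R_{kl}(\partial_m\omega_j).$$

By (B6), this differs from $\mathcal R_{kl}(b\cdot\Delta\omega)$ by at most $c\|K\|_4\|\nabla\omega\|_4$ in $L^2$. But $b\cdot\Delta\omega=b\cdot\rho$ by (B1), so $\|Z\times v\|_2\le c\Theta$.

It follows that $\|Z\nabla\omega\|_2\le c(\|\nabla s\|_2+\Theta)$. Now apply (B7) to $\partial_k\partial_lu=-\mathcal R_{kl}\operatorname{curl}\omega$, and use $\nabla(Z\nabla u)=Z\nabla^2u+O(|K||\nabla^2u|)$. This proves (B9).

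**Step 3: the evolution of $\|g\|_2^2$.** By (B5) and (B8),

$$\tfrac12\tfrac d{dt}\|g\|_2^2\simeq\int g\cdot Zs-2\int g_i\,(Z_i\partial_ju_k)\,K_{jk}.\tag{B10}$$

Substitute (B1) in the first integral. The $\rho$-part is at most $M\|\rho\|_2\|\nabla s\|_2$ in absolute value. Each commutation of $\partial_k$ with $Z$ below costs at most $c\|K\|_4\|\nabla\omega\|_4\|\nabla s\|_2$. Hence

$$\int g\cdot Zs\simeq\int\partial_k\omega_i\,\partial_k(Z_is)\simeq-\int(Z\cdot\partial_k\omega)\,\partial_ks\simeq-\|\nabla s\|_2^2 .$$

For the second integral in (B10), we split the Hessian. Given a matrix $Q$, put

$$\mathcal L(Q)=QK+(n\otimes n)(QK)^{\mathsf T}-\operatorname{tr}(QK)\,n\otimes n .$$

Expanding shows that $\mathcal L(I-n\otimes n)=K-q\,n\otimes n$. Moreover, $I-n\otimes n=P+\langle b\rangle^{-2}I$, where $Pv=-n\times(n\times v)$. Therefore

$$K=q\,n\otimes n+K'+K'',\qquad K'=\mathcal L(P),\quad K''=\langle b\rangle^{-2}\mathcal L(I).$$

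The entries of $K'$ are linear in the vectors $n\times\partial_jb$, with coefficients polynomial in $n$. Also $\langle b\rangle\,n\times\partial_l\partial_jb=ZK_{jl}$. By (B3),

$$|K'|\le c|K|,\qquad\langle b\rangle|\nabla K'|\le c\Gamma,\qquad|b||K''|\le c|K| .$$

The contribution of $K''$ to (B10) is thus bounded by $c\|g\|_2\|\nabla^2u\|_4\|K\|_4\le c\Theta^2$.

In the contribution of $K'$, substitute (B1) again. The $\rho$-part is bounded by $cM\|\rho\|_2\|\nabla^2u\|_4\|K\|_4\le c\Theta^2$. After one integration by parts, the other part satisfies

$$\left|\int\partial_l\omega_i\,\partial_l\!\left[(Z_i\partial_ju_k)K'_{jk}\right]\right|\le c\|\nabla^2u\|_4\|K\|_4\|\nabla(Z\nabla u)\|_2+c\|\nabla^2u\|_4^2\|\Gamma\|_2 .$$

By (B8) and (B9), this is $\simeq0$.

It remains to treat $q\,n\otimes n$. Since $z_i=\epsilon_{ilm}n_lK_{mj}n_j$ and $n_lb_k=b_ln_k$, (B5) gives

$$D_tz_i=-\epsilon_{ilm}n_ln_jb_k\,\partial_m\partial_ju_k+O(a|K|)=-n_jn_k\,Z_i\partial_ju_k+O(a|K|).$$

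So (B10) becomes

$$\tfrac12\tfrac d{dt}\|g\|_2^2\simeq-\|\nabla s\|_2^2+2\int q\,g\cdot D_tz .\tag{B11}$$

**Step 4: the correction term.** By (B5) and the skew-adjointness of $Z$,

$$\begin{aligned}\frac d{dt}\int q\,g\cdot z&\simeq\int q\,g\cdot D_tz+\int(D_tq)\,g\cdot z+\int q\,z\cdot Z(D_tq)\\&=\int q\,g\cdot D_tz-\int(D_tq)\,q\,Z\cdot z .\end{aligned}$$

Here $D_tq=s+O(a|K|)$ and $|Z\cdot z|\le c\Gamma$. Subtracting twice this relation from (B11) cancels $D_tz$:

$$\frac d{dt}\int\left[\tfrac12|g|^2-2q\,g\cdot z\right]\simeq-\|\nabla s\|_2^2+2\int s\,q\,Z\cdot z .\tag{B12}$$

We show that the last integral is $\simeq0$. By (B3),

$$Z\cdot z=\epsilon_{ilm}n_ln_j\,Z_iK_{mj}+\Pi_2 .$$

In (B6), take $F=q$, so that $\nabla^2\psi=K$, and take for $\beta$ the components of $b$. Together with (B1), this gives

$$Z_iK_{mj}=-\partial_m\partial_j\omega_i+\mathcal R_{mj}\rho_i+\mathcal R\Pi_2+\Pi_2 .$$

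Since $\epsilon_{ilm}n_l\partial_m=\langle b\rangle^{-1}Z_i$, it follows that

$$q\,Z\cdot z=-\langle b\rangle^{-1}q\,n_j\,Z\cdot\partial_j\omega+\Pi_1\mathcal R\rho+\left(\Pi_1\mathcal R\Pi_2+\Pi_3\right).$$

We integrate each of these three parts against $s$.

For the first part, $|s|\le c|b||\nabla\omega|$, so the factor $\langle b\rangle^{-1}$ absorbs $|b|$. The integral is bounded by $c\|\nabla\omega\|_4\|q\|_4\|Z\nabla\omega\|_2$, which is $\simeq0$ by (B8) and (B9).

The second part gives at most $cM\|\nabla\omega\|_4\|K\|_4\|\rho\|_2\le c\Theta^2$.

For the third part, write $s=Z\cdot\omega$ and integrate by parts. By (B3) and (B7), $\|Z\mathcal R\Pi_2\|_{4/3}\le c\|K\|_4\|\Gamma\|_2$. The integral is therefore bounded by

$$ca\left(\|\Gamma\|_2\|K\|_4^2+\|K\|_4\|Z\mathcal R\Pi_2\|_{4/3}\right)\le caY^2 .$$

Thus the right side of (B12) is $\simeq-\|\nabla s\|_2^2$.

**Step 5: the quartic terms.** The integrand of $\mathcal G$ differs from that on the left of (B12) by $2q^2|z|^2+q^4=\Pi_4$. By (B4) and (B5),

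$$D_tK_{ij}=-(Z\times\partial_ju)_i+O(a|K|).$$

Hence $D_t\Pi_4=\Pi_3\,Z\nabla u+O(a|K|^4)$. Moving $Z$ onto $\Pi_3$ and using (B3) and (B8), we obtain

$$\left|\frac d{dt}\int\Pi_4\right|\le ca\int|K|^2\,\Gamma\le caY^2 .$$

Adding this to (B12) proves (B2), and with it Proposition 1. ∎
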